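\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand\size[1]{\left|{#1}\right|}
\newcommand\Setx[1]{\left\{{#1}\right\}}
\DeclareMathOperator{\Ass}{Ass}

\title{\textbf{The maximum size of vertex-critical graphs\\
and the associated primes of cover ideals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In 1949, Erd\H{o}s asked how many edges a critically $k$-chromatic graph on $n$ vertices can have. We settle the vertex-critical form of this question asymptotically for every $k\geq 4$. The maximum is $t_{k-2}(n)-\Theta(n^{3/2})$, where $t_{k-2}(n)$ is the number of edges of the $(k-2)$-partite Tur\'an graph, and every nearly extremal graph is close to the Tur\'an graph.

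  The asymptotic upper bound also holds for graphs that become critical after replication. It therefore determines the largest edge density of a graph whose cover ideal has the maximal ideal as an associated prime of a given power.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The associated primes of the powers of the cover ideal of a graph are governed by vertex-critical graphs and by the operation of replication. This connection is due to Francisco et al.~\cite{FHT-conjecture,FHT-colorings}, and Kaiser et al.~\cite{KSS} used it to find a square-free monomial ideal without the persistence property. In the present paper, we determine how dense the graphs involved can be.

Our graphs are finite and simple, and undefined terms are as in~\cite{BM}. We write $e(G)$ for the number of edges of $G$. A $k$-chromatic graph is \emph{$k$-critical} if the deletion of any vertex leaves a $(k-1)$-colourable graph. It is \emph{$k$-edge-critical} if all its proper subgraphs are $(k-1)$-colourable. The largest number of edges of a $p$-partite graph on $n$ vertices is
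\begin{equation*}
  t_p(n)=\Bigl(1-\frac1p\Bigr)\frac{n^2}{2}-O(1).
\end{equation*}
Throughout, $k\geq4$ is fixed and implicit constants may depend on it.

To \emph{replicate} a vertex is to add a new vertex adjacent to it and to all its neighbours. A \emph{replica} of $G$ is a graph obtained from $G$ by a possibly empty sequence of replications. Thus, each vertex $v$ of $G$ is replaced by a clique, whose members (including $v$) we call the \emph{clones} of $v$.

The following question goes back to Erd\H{o}s (see~\cite[Problem~5.1]{JT}) and has been studied for both notions of criticality:
\begin{problem}\label{prob:main}
  What is the largest number of edges of a critically $k$-chromatic graph on $n$ vertices?
\end{problem}
Edge-critical graphs with quadratically many edges were constructed by Dirac~\cite{Dirac} for $k=6$ and by Toft~\cite{Toft} for all $k\geq4$. Stiebitz~\cite{Stiebitz} proved that large $k$-edge-critical graphs have fewer than $t_{k-2}(n)$ edges, and Luo et al.~\cite{LMY} lowered this bound by a positive multiple of $n^2$.

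For the larger class of $k$-critical graphs, complements of suitable powers of cycles have about $\frac{k-3}{k-1}\cdot\frac{n^2}2$ edges, and further dense examples were given by Jensen~\cite{Jensen}. Tur\'an's theorem yields the upper bound $t_{k-1}(n)$ for $n>k$. The known proofs of the better bounds for edge-critical graphs do not carry over, since they rely on restrictions on subgraphs. For instance, a $k$-edge-critical graph has at most $n$ copies of $K_{k-1}$~\cite{AZ}, whereas a $k$-critical graph can have $\Omega(n^{k-1})$ of them (see the end of Section~\ref{sec:dense}).

We show that for $k$-critical graphs, the answer to Problem~\ref{prob:main} is
\begin{equation*}
  \frac{k-3}{k-2}\cdot\frac{n^2}{2}-\Theta(n^{3/2}).
\end{equation*}
To our knowledge, the leading term was not previously determined for any $k\geq4$. The edge-critical form of the problem is not settled here. Section~\ref{sec:dense} contains the construction, and Sections~\ref{sec:upper} and~\ref{sec:second} contain the upper bound. In Section~\ref{sec:algebra}, we return to cover ideals.

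\section{Dense critical graphs}
\label{sec:dense}

Let $F_k(n)$ be the largest number of edges of a $k$-critical graph on $n$ vertices. Our main result is the following:
\begin{theorem}\label{t:main}
  For every $k\geq4$, there are positive constants $c$ and $C$ such that for all sufficiently large $n$,
  \begin{equation*}
    t_{k-2}(n)-Cn^{3/2}\leq F_k(n)\leq t_{k-2}(n)-cn^{3/2}.
  \end{equation*}
\end{theorem}
Together with the bound of~\cite{LMY}, this shows that for every $k\geq 4$, the densest $k$-critical graphs have $\Omega(n^2)$ more edges than the densest $k$-edge-critical ones.

The proof has three parts. We first establish the lower bound (Proposition~\ref{p:lower}). Next, we obtain the leading term of the upper bound (Proposition~\ref{p:upper}). Finally, we describe the nearly extremal graphs (Proposition~\ref{p:stable}) and deduce the second-order term (Proposition~\ref{p:second}). From now on, $p=k-2$, and a \emph{colouring} is a proper colouring with $p+1=k-1$ colours.

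For a positive integer $h$, we construct a graph $G_h$. Start with a clique on $p+1$ vertices, the \emph{palette}, and use its vertices to name the colours $0,1,\dots,p$. Giving a new vertex the \emph{list} $L$ means joining it to the palette vertices whose colours are not in $L$.

Add a complete $p$-partite graph with parts $U_1,\dots,U_p$ of size $h^2$. Arrange each $U_i$ in an $h\times h$ array and give its vertices the list $\Setx{0,i}$. For every row and every column of $U_i$, add a \emph{control} vertex adjacent to the $h$ vertices of that row or column. Its \emph{active} colour is $i$ in the case of a row, and $0$ in the case of a column. Its \emph{idle} colour is $1$ if $i\geq2$, and $2$ if $i=1$. The list of the control consists of these two colours.

Each control has its own \emph{switch}, a vertex with list $\Setx{0,1}$. If the idle colour is $1$, we join the control to its switch. If it is $2$, we join both of them to a new vertex with list $\Setx{1,2}$. In either case, colouring the switch with $1$ forces the control to take its active colour, while colouring it with $0$ allows the idle colour.

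Finally, consider each of the $2^p$ ways to choose, for every $i$, either the rows or the columns of $U_i$. Let $S$ be the corresponding set of $ph$ switches. Add a cycle $C_S$ of length $2ph+1$ with lists $\Setx{0,1,2}$, and join each of its vertices to exactly one switch in $S$, using every switch in $S$. An odd cycle with lists of size two is colourable if and only if the lists are not all equal. Hence, a colouring of the switches extends to $C_S$ if and only if $S$ is not monochromatic. This use of an odd cycle is taken from Toft~\cite{Toft}.

\begin{lemma}\label{l:construction}
  The graph $G_h$ has no colouring, but $G_h-a$ has one for every $a\in U_1\cup\dots\cup U_p$.
\end{lemma}
\begin{proof}
  In a colouring of $G_h$, each of the sets $S$ contains a switch of colour $1$. It follows that for some $i$, both a row switch and a column switch of $U_i$ have colour $1$. The vertex in the intersection of this row and this column has list $\Setx{0,i}$ and neighbours of both these colours, a contradiction.

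  Now let $a\in U_i$. Give colour $1$ to the switches of the row and the column of $a$, and colour $0$ to all other switches. No set $S$ is monochromatic, so the cycles $C_S$ can be coloured. The two controls adjacent to $a$ take their active colours and the others their idle colours. Colour the rest of the row of $a$ with $0$, and every remaining vertex of each $U_j$ with $j$. This is a colouring of $G_h-a$.
\end{proof}

\begin{proposition}\label{p:lower}
  We have $F_k(n)\geq t_p(n)-O(n^{3/2})$.
\end{proposition}
\begin{proof}
  The graph $G_h$ has $ph^2+O(h)$ vertices. Take the largest $h$ for which this number is at most $n-k-1$, so that $ph^2=n-O(\sqrt n)$. Let $G'$ be a minimal induced subgraph of $G_h$ with no colouring. Then $G'$ is $k$-critical. By Lemma~\ref{l:construction}, it contains all the sets $U_i$, and hence at least $t_p(n)-O(n^{3/2})$ edges.

  It remains to adjust the number of vertices. Without the cycles $C_S$, the graph $G_h$ has a colouring in which all controls are idle. Thus $G'$ contains a vertex $x$ of one of these cycles. The degree of $x$ is at most $k-1$, so $G'-xy$ has a colouring for any edge $xy$ of $G'$.

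  There are $k$-edge-critical graphs of every order at least $k+2$ (see~\cite{Toft}). Let $G''$ be one of order $n-\size{V(G')}+1$, with an edge $x''y''$. Apply the Haj\'os construction: delete $xy$ and $x''y''$, identify $x$ with $x''$, and add the edge $yy''$. The resulting graph has $n$ vertices. It has no colouring, since both $y$ and $y''$ would receive the colour of $x$.

  If we delete a vertex $v\neq x$ of $G'$, then a colouring of $G'-v$ combines with a colouring of $G''-x''y''$, after a permutation of colours. The vertices of $G''-x''$ are treated symmetrically. If we delete the identified vertex, colourings of $G'-x$ and $G''-x''$ can be combined. Hence, the graph is $k$-critical.
\end{proof}

The same ingredients show that any graph $F$ with a colouring $\psi$ and at least two vertices is an induced subgraph of a $k$-critical graph on $O(\size{V(F)})$ vertices. Give each vertex $v$ of $F$ the list $\Setx{\psi(v)}$ and its own control with active colour $\psi(v)$, and attach one odd cycle to the set of all switches. The resulting graph has no colouring, but it has one after the deletion of any vertex of $F$. Thus, an upper bound below the Tur\'an density of $K_k$ cannot come from a forbidden subgraph.

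\section{An upper bound}
\label{sec:upper}

In this section, $G$ is a graph on $n$ vertices with a $k$-critical replica $G^*$. For Theorem~\ref{t:main}, only the case $G^*=G$ is needed. For each vertex $a$ of $G$, fix a colouring $\varphi_a$ of $G^*-a$. Since $G^*$ has no colouring, every colour appears on a neighbour of $a$.

Given a partition of $V(G)$, a \emph{missing pair} is a pair of non-adjacent vertices in different parts. We use the partition from Erd\H{o}s's proof of Tur\'an's theorem~\cite{Erdos}. Let $N_0=V(G)$. For $i=1,\dots,p-1$, choose a vertex $y_i$ of maximum degree in $G[N_{i-1}]$, let $N_i$ be its neighbourhood in this subgraph, and set $V_i=N_{i-1}-N_i$. (If $N_{i-1}$ is empty, so are $N_i$ and $V_i$.) Set $V_p=N_{p-1}$ and $H=G[V_p]$. If $V_p$ is nonempty, it is the common neighbourhood of the clique $K=\Setx{y_1,\dots,y_{p-1}}$.

Let $\mu$ be the number of missing pairs, and let
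\begin{equation*}
  T=\sum_{i<j}\size{V_i}\size{V_j}\leq t_p(n).
\end{equation*}
The following count is the one used by F\"uredi~\cite{Furedi}.

\begin{lemma}\label{l:greedy}
  We have $e(G)\leq T-\mu/2+e(H)$.
\end{lemma}
\begin{proof}
  For $i<p$, let $\mu_i$ be the number of missing pairs between $V_i$ and $N_i$. Summing the degrees in $G[N_{i-1}]$ over $V_i$, we obtain
  \begin{equation*}
    2e(G[V_i])+\size{V_i}\size{N_i}-\mu_i\leq\size{V_i}\size{N_i}.
  \end{equation*}
  Thus $e(G[V_i])\leq\mu_i/2$. The lemma follows, since $\mu=\sum_i\mu_i$ and $e(G)=T-\mu+\sum_{i\leq p}e(G[V_i])$.
\end{proof}

We will show that criticality supplies about two missing pairs for every edge of $H$.

Suppose first that $H$ has an odd cycle, and take a shortest one. Together with $K$, it induces a $k$-chromatic graph, which must be the whole of $G^*$. In this case, $e(H)\leq n$ and $e(G)=O(n)$.

Assume, then, that $H$ is bipartite. A component of $H$ is \emph{large} if it has at least three vertices, and the two classes of its bipartition are its \emph{sides}. For a side $A$ of a large component $D$, let $A^\circ$ be the set of vertices of $A$ that are not cutvertices of $D$. The next lemma is related to the key lemma of Luo et al.~\cite{LMY}, which finds private neighbours in edge-critical graphs.

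\begin{lemma}\label{l:private}
  Let $D$ be a large component with sides $A$ and $B$, and let $a\in A^\circ$. The colours can be named in such a way that the following holds for $\varphi_a$:
  \begin{enumerate}[\quad$(i)$]
  \item only colours $1$ and $2$ appear on $V_p-\Setx a$, the set $A-\Setx a$ has colour $1$, and $B$ has colour $2$,
  \item every neighbour of $a$ of colour $1$ is a clone of a vertex of $G$ which lies outside $V_p$ and whose only neighbour in $A$ is $a$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) The clique $K$ leaves two colours for $V_p-\Setx a$, and $D-a$ is connected.

  (ii) Let $q^*$ be a neighbour of $a$ of colour $1$, and suppose it is a clone of $q$. If $q=a$, then $K$, $a$, $q^*$ and a neighbour of $a$ in $B$ form a clique of size $k$. This clique misses a vertex of $D$, contrary to the criticality of $G^*$. Thus $q$ is a neighbour of $a$. By (i), it has no other neighbour in $A$. If $q$ were in $V_p$, it would therefore be an isolated vertex of $D-a$. This is impossible, as $D-a$ is connected and has at least two vertices.
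\end{proof}

For each $a$ as in Lemma~\ref{l:private}, choose a vertex $q(a)\notin V_p$ whose only neighbour in $A$ is $a$. If $a'$ is another vertex of $A^\circ$, then $\Setx{q(a),a'}$ is a missing pair. We call the pairs of this form \emph{forced}, and we let $\mu'$ be the number of missing pairs that are not forced. For a large component $D$ with sides $A$ and $B$, write $\alpha_D=\size{A^\circ}$ and $\beta_D=\size{B^\circ}$.

\begin{proposition}\label{p:upper}
  If a graph $G$ on $n$ vertices has a $k$-critical replica, then $e(G)\leq t_p(n)+3n/2$. Moreover, if $H$ is bipartite, then
  \begin{equation}\label{eq:refined}
    e(G)\leq T+\frac{3n}2-\frac{\mu'}2-\frac14\sum_D(\alpha_D-\beta_D)^2,
  \end{equation}
  where the sum is over the large components of $H$.
\end{proposition}
\begin{proof}
  If $H$ is not bipartite, then $e(H)\leq n$ and Lemma~\ref{l:greedy} applies. It is thus sufficient to prove~\eqref{eq:refined}.

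  A forced pair $\Setx{q(a),a'}$ determines $a'$, its only vertex in $V_p$. It then determines the side $A$, and finally $a$ as the only neighbour of $q(a)$ in $A$. Hence
  \begin{equation}\label{eq:missing}
    \mu=\mu'+\sum_D\bigl(\alpha_D(\alpha_D-1)+\beta_D(\beta_D-1)\bigr)
    \geq\mu'+\sum_D(\alpha_D^2+\beta_D^2)-n.
  \end{equation}

  Suppose that a large component $D$ has $m$ blocks, of orders $b_1,\dots,b_m$. Then $\sum_j(b_j-1)=\size{V(D)}-1$, and $D$ has at most $m-1$ cutvertices. Therefore $\alpha_D+\beta_D\geq\sum_j(b_j-2)$. Since the blocks are bipartite,
  \begin{equation*}
    e(D)\leq\sum_j\frac{b_j^2}4=\sum_j\Bigl(\frac{(b_j-2)^2}4+b_j-1\Bigr)
    \leq\frac{(\alpha_D+\beta_D)^2}4+\size{V(D)}.
  \end{equation*}
  A component that is not large has fewer edges than vertices, so
  \begin{equation}\label{eq:inside}
    e(H)\leq\frac14\sum_D(\alpha_D+\beta_D)^2+n.
  \end{equation}
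  Substituting~\eqref{eq:missing} and~\eqref{eq:inside} into Lemma~\ref{l:greedy}, we obtain~\eqref{eq:refined}.
\end{proof}

\section{The second-order term}
\label{sec:second}

In this section, $G$ runs through a sequence of $k$-critical graphs whose order $n$ tends to infinity and which satisfy
\begin{equation}\label{eq:near}
  e(G)\geq t_p(n)-o(n^2).
\end{equation}
We take $G^*=G$, and we pass to subsequences freely when arguing by contradiction. A partition $V_1,\dots,V_p$ of $V(G)$ is \emph{balanced} if each part has size $n/p+o(n)$ and there are $o(n^2)$ missing pairs.

\begin{proposition}\label{p:stable}
  Under assumption~\eqref{eq:near}, the graph $G$ has a balanced partition. Consequently, it differs from the $p$-partite Tur\'an graph in $o(n^2)$ edges.
\end{proposition}
\begin{proof}
  We show that the partition of Section~\ref{sec:upper} is balanced. The second statement then follows from the bound $e(G)\leq t_p(n)+3n/2$.

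  Since $G$ has quadratically many edges, $H$ is bipartite. By~\eqref{eq:refined} and~\eqref{eq:near}, we have $T=t_p(n)-o(n^2)$, so each part has size $n/p+o(n)$. Furthermore, $\mu'=o(n^2)$ and $\max_D\size{\alpha_D-\beta_D}=o(n)$. If the largest of the numbers $\alpha_D$ and $\beta_D$ is $o(n)$, then $\mu=o(n^2)$ by~\eqref{eq:missing}, as required. Suppose, then, that some component has sides $A$ and $B$ such that both $A^\circ$ and $B^\circ$ have size $\Omega(n)$.

  Call a vertex outside $V_p$ \emph{attached} if it has a neighbour in $A$ and a neighbour in $B$. A vertex outside $V_p$ that is not attached lies in $\Omega(n)$ missing pairs that are not forced, so there are only $o(n)$ such vertices. Also, only $o(n^2)$ missing pairs are disjoint from $V_p$, because none of these is forced.

  Choose $w_i\in V_i$ uniformly and independently for $i<p$. With probability $1-o(1)$, these vertices are attached and pairwise adjacent. The expected number of vertices outside $V_p$ that form a missing pair with some $w_i$ is $o(n)$. We may therefore fix a clique $\Setx{w_1,\dots,w_{p-1}}$ of attached vertices for which this number is $o(n)$.

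  A vertex of $V_i$, where $i<p$, is \emph{regular} if it is attached and adjacent to all $w_j$ with $j\neq i$. Let $X$ be the set of vertices outside $V_p$ that are not regular, so $\size X=o(n)$. Let $S$ consist of those $a\in A^\circ$ for which no vertex of $X\cup\Setx{w_1,\dots,w_{p-1}}$ has $a$ as its only neighbour in $A$. Then $\size S=\Omega(n)$.

  For $a\in S$, name the colours $1$ and $2$ of $\varphi_a$ as in Lemma~\ref{l:private}. Each $w_i$ has neighbours of both these colours. We can thus name the other $p-1$ colours so that $\varphi_a(w_i)=i+2$. For every regular vertex $v\in V_i$ and every $a\in S$, it follows that
  \begin{equation}\label{eq:regular}
    \begin{gathered}
      \varphi_a(v)\in\Setx{1,i+2},\quad\text{and}\\
      \varphi_a(v)=i+2\quad\text{unless $a$ is the only neighbour of $v$ in $A$.}
    \end{gathered}
  \end{equation}

  Fix $a\in S$, and let $Q$ be the set of neighbours of $a$ with colour $1$ in $\varphi_a$. By Lemma~\ref{l:private}(ii) and the definition of $S$, all vertices of $Q$ are regular. Recolour $Q\cap V_i$ with $i+2$ for each $i$, and give $a$ colour $1$. The result cannot be a colouring of $G$. Since $Q$ is independent, there must be an index $i$ and a vertex $q\in Q\cap V_i$ with a neighbour $z$ such that $\varphi_a(z)=i+2$. By Lemma~\ref{l:private}(i), $z\notin V_p$.

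  For any other $a'\in S$, \eqref{eq:regular} gives $\varphi_{a'}(q)=i+2$, and hence $\varphi_{a'}(z)\neq i+2$. Thus $a$ is the only member of $S$ whose colouring gives $z$ colour $i+2$. In particular, the pair $(z,i)$ determines $a$. If $z$ were regular, then by~\eqref{eq:regular} it would lie in $V_i$ and have colour $i+2$ for all but at most one member of $S$. As $\size S\geq3$, we conclude that $z\in X$. It follows that $\size S\leq p\size X=o(n)$, a contradiction.
\end{proof}

Let $\eta=1/(4p^2)$. Given a balanced partition, call a vertex \emph{good} if it lies in at most $\eta n$ missing pairs. All but $o(n)$ vertices are good. For large $n$, any set of at most $p$ good vertices outside $V_j$ has at least $n/(2p)$ good common neighbours in $V_j$. Adding one good vertex from each part other than $V_i$ and $V_j$ in turn, we see that for $i\neq j$,
\begin{equation}\label{eq:extend}
  \begin{gathered}
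    \text{any edge joining two good vertices of $V_i$ extends to a clique}\\
    \text{of size $p$ with at least $n/(2p)$ common neighbours in $V_j$.}
  \end{gathered}
\end{equation}

\begin{lemma}\label{l:common}
  Under assumption~\eqref{eq:near}, the largest number of common neighbours of a clique of size $p$ in $G$ is $o(n)$.
\end{lemma}
\begin{proof}
  Take a balanced partition. If the lemma fails, then for some $i$, a clique of size $p$ has a set $W\subseteq V_i$ of $\Omega(n)$ common neighbours. We claim that $G[V_i]$ then contains a matching of size $\Omega(n)$.

  For $a\in W$, the colouring $\varphi_a$ gives all of $W-\Setx a$ the one colour not used on the clique. Let $q_a$ be a neighbour of $a$ of this colour. Its only neighbour in $W$ is $a$, so the vertices $q_a$ are distinct. If $q_a\notin V_i$, then $q_a$ lies in at least $\size W-1$ missing pairs, which is possible for only $o(n)$ vertices $a$. The remaining edges $aq_a$ form a subgraph of $G[V_i]$ with $\Omega(n)$ edges and maximum degree at most $2$. The claim follows.

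  Some edge of this matching has two good ends. Choose $j\neq i$. By~\eqref{eq:extend} and the claim, $G[V_j]$ also contains a matching of size $\Omega(n)$. Pick a random edge from each of the two matchings and a random vertex from each of the other $p-2$ parts. Since there are $o(n^2)$ missing pairs, the chosen vertices form a clique with probability $1-o(1)$. Its size is $p+2=k$, which is impossible in a $k$-critical graph with more than $k$ vertices.
\end{proof}

\begin{proposition}\label{p:second}
  There is $c>0$ such that $F_k(n)\leq t_p(n)-cn^{3/2}$ for all sufficiently large $n$.
\end{proposition}
\begin{proof}
  Otherwise, there is a sequence of $k$-critical graphs with
  \begin{equation}\label{eq:very-near}
    e(G)\geq t_p(n)-o(n^{3/2}).
  \end{equation}
  By Proposition~\ref{p:stable}, $G$ has a balanced partition $V_1,\dots,V_p$.

  Fix $\gamma>0$, and suppose that a vertex $v$ has at least $\gamma n$ neighbours in each part. Choose a random neighbour of $v$ in each of $V_1,\dots,V_{p-1}$. These vertices are pairwise adjacent with probability $1-o(1)$, and the expected number of missing pairs containing one of them is $o(n)$. For some choice, they form with $v$ a clique of size $p$ with at least $\gamma n-o(n)$ common neighbours, contrary to Lemma~\ref{l:common}. Hence every vertex has $o(n)$ neighbours in some part, uniformly over all vertices.

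  Move every vertex simultaneously to a part in which it has the fewest neighbours. Good vertices do not move, so only $o(n)$ vertices do. The new partition is balanced, and every vertex has $o(n)$ neighbours in its own part. All notation now refers to this partition. Let $\mu$ be its number of missing pairs, let $U_i$ be the set of good vertices in $V_i$, and let $Z$ be the set of vertices that are not good. Then $\size Z\leq2\mu/(\eta n)$.

  By~\eqref{eq:extend} and Lemma~\ref{l:common}, each $U_i$ is independent. The number of edges inside the parts is therefore at most $\size Z\cdot o(n)\leq\mu/2$, and so $e(G)\leq t_p(n)-\mu/2$. By~\eqref{eq:very-near},
  \begin{equation}\label{eq:small}
    \mu=o(n^{3/2})\quad\text{and}\quad\size Z=o(\sqrt n).
  \end{equation}

  Let $a\in U_1$ and consider $\varphi_a$. For each $j$, some colour appears on more than $\eta n$ vertices of $U_j$, because $(p+1)\eta<1/p$. Such a colour appears on no good vertex of another part. We may thus name the colours $0,1,\dots,p$ so that only the colours $j$ and $0$ appear on $U_j$.

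  Let $x(a)$ and $z(a)$ be neighbours of $a$ of colours $1$ and $0$, respectively. Neither is in the independent set $U_1$. In particular, $x(a)\in Z$. Every vertex of $U_1-\Setx a$ has colour $0$ or $1$, so
  \begin{equation}\label{eq:unique}
    \text{$a$ is the only common neighbour of $x(a)$ and $z(a)$ in $U_1$.}
  \end{equation}
  It follows that $z(a)\in Z$ for at most $\size Z^2=o(n)$ vertices $a\in U_1$.

  For $x\in Z$, let $R_x$ be the set of all $a\in U_1$ with $x(a)=x$ and $z(a)\notin Z$. These sets are disjoint and have total size at least $n/(2p)$. If $a$ and $a'$ are distinct vertices of $R_x$, then $z(a)\notin V_1$, and $\Setx{z(a),a'}$ is a missing pair by~\eqref{eq:unique}. This pair determines $a'$, its only vertex in $V_1$. It then determines $x=x(a')$, and finally $a$ by~\eqref{eq:unique}. By the Cauchy--Schwarz inequality,
  \begin{equation*}
    \mu\geq\sum_{x\in Z}\size{R_x}(\size{R_x}-1)\geq\frac{n^2}{4p^2\size Z}-n.
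  \end{equation*}
  This contradicts~\eqref{eq:small}.
\end{proof}

Propositions~\ref{p:lower} and~\ref{p:second} together prove Theorem~\ref{t:main}.

\section{Connection to cover ideals}
\label{sec:algebra}

Let $G$ be a graph on $n$ vertices, and consider the polynomial ring over a field with a variable $x_v$ for each vertex $v$. Let $M$ be the ideal generated by the variables. The \emph{cover ideal} $J(G)$ is generated by the monomials $\prod_{v\notin I}x_v$, where $I$ ranges over the independent sets of $G$. We write $\Ass(J(G)^s)$ for the set of associated primes of its $s$-th power.

Whether $M$ belongs to this set need not depend monotonically on $s$, as the example of Kaiser et al.~\cite{KSS} shows. For a fixed $s$, the answer is given by the following form of a result of Francisco et al.~\cite{FHT-colorings}. We include the short proof.

\begin{lemma}\label{l:ass}
  We have $M\in\Ass(J(G)^s)$ if and only if $G$ has an $(s+1)$-critical replica.
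\end{lemma}
\begin{proof}
  For a monomial $m=\prod_v x_v^{u_v}$, let $G_m$ be obtained from $G$ by replacing each $v$ with a clique of size $\max(s-u_v,0)$. The monomial $m$ lies in $J(G)^s$ exactly when there are $s$ independent sets covering each $v$ at least $s-u_v$ times, that is, when $G_m$ is $s$-colourable.

  The ideal $M$ is associated to $J(G)^s$ if and only if some monomial $m\notin J(G)^s$ satisfies $x_vm\in J(G)^s$ for all $v$. For such an $m$, every $u_v$ is less than $s$, since otherwise $G_{x_vm}=G_m$. Thus $G_m$ is an $(s+1)$-critical replica of $G$.

  Conversely, consider an $(s+1)$-critical replica, and assume, as usual for cover ideals, that $G$ has an edge. Each vertex then has at most $s$ clones, since a clique of $s+1$ clones would be a proper $(s+1)$-chromatic induced subgraph. The replica is therefore $G_m$ for a monomial $m$ with the required property.
\end{proof}

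Here and below, the graph $G$ is understood to have at least one edge, so that $J(G)$ is a proper ideal. Lemma~\ref{l:ass} and Propositions~\ref{p:lower} and~\ref{p:upper}, with $k=s+1$, yield a Tur\'an-type theorem for associated primes:

\begin{theorem}\label{t:algebra}
  Let $s\geq3$. If a graph $G$ on $n$ vertices has more than $t_{s-1}(n)+3n/2$ edges, then $M\notin\Ass(J(G)^s)$. On the other hand, for all sufficiently large $n$, there is a graph $G$ with $n$ vertices and $t_{s-1}(n)-O(n^{3/2})$ edges such that $M\in\Ass(J(G)^s)$.
\end{theorem}

The edges of $G$ correspond to the minimal primes of $J(G)$. Hence, among cover ideals in $n$ variables whose $s$-th power has $M$ as an associated prime, the largest number of minimal primes is
\begin{equation*}
  \frac{s-2}{s-1}\cdot\frac{n^2}{2}+O(n^{3/2}).
\end{equation*}

\end{document}
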